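\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}

\title{Degree Spectra of Compact Subsets of the Plane:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoyrup, Kihara and Selivanov proved that for every $A\subseteq\N$ and $k\geq 2$ there is a compact Polish space which has a $\dd$-computable compact presentation exactly when $A$ is $\Sigma^0_k(\dd)$, and a $\dd$-computable Polish presentation exactly when $A$ is $\Sigma^0_{k+1}(\dd)$. In particular, the high$_n$ degrees form the degree spectrum of a homeomorphism type for each $n\geq 2$. We give a short proof which treats all $k$ at once and uses neither homology, cohomology nor dimension theory. The set $A$ is recovered by counting connected components, with the help of finitely many open sets as parameters. The spaces obtained are perfect subsets of the plane.

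\medskip
\noindent{\bf Keywords}: computable topology, computable Polish space, compact presentation, degree spectrum, connected components
\end{abstract}

\tableofcontents

\section{Introduction}

How much information can be stored in the homeomorphism type of a compact space? One measure is the set of Turing degrees able to describe the space. There are two standard kinds of description: a Polish presentation gives the distances between the points of a dense sequence, and a compact presentation also lists the finite covers by basic balls. The degrees computing such presentations form, respectively, the \emph{Polish degree spectrum} and the \emph{compact degree spectrum} of the space.

Hoyrup, Kihara and Selivanov \cite[Theorems 5.1 and 5.11]{HKS} showed that for every $A\subseteq\N$ and $k\geq2$, some compact Polish space has compact degree spectrum $\{\dd:A\in\Sigma^0_k(\dd)\}$ and Polish degree spectrum $\{\dd:A\in\Sigma^0_{k+1}(\dd)\}$. Their realization of the high$_n$ degrees as a spectrum, and their low$_3$ space without a computable copy, both follow from this theorem.

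The proof in \cite{HKS} has two separate parts. For $k=2$, the set $A$ is stored in the dimensions of a family of spheres, and is read back through an effective analysis of \v{C}ech homology. For $k\geq3$ it is stored in a family of products with cubes, and is read back using covering dimension. Spectra of this kind were found independently by Melnikov \cite{Mel}, Lupini, Melnikov and Nies \cite{LMN} and Downey and Melnikov \cite{DM}, whose arguments rest on the computability of \v{C}ech cohomology. One consequence of the theorem, the existence of a computable compact Polish space with no computable compact presentation, has since been obtained in the square by Koh, Melnikov and Ng \cite{KMN}, and in the interval by Badaev et al.\ \cite{BBGKM} and by Bosserhoff \cite{Bos}. This suggests the following question.

\begin{question}\label{q}
Can the full theorem be proved without algebraic topology and dimension theory, using subsets of the plane?
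\end{question}

We show that it can (Theorem \ref{thm:main}). The invariants mentioned above are designed to recognize each piece of the space by its own topology. But a statement about degree spectra lets the decoding algorithm depend on the presentation, so the algorithm may be told finitely many open sets in advance. We make this advice useful by shrinking the pieces of our space \emph{horizontally only}. Then a single open set approximating the region above a given height serves for all the pieces at once. In this way the height of a piece takes over the role of dimension. Likewise, one horizontal cut detaches the teeth of infinitely many fans, and counting the teeth takes over the role of homology. Both tests reduce to one $\Sigma^0_1$ predicate, which says that a closed set has at least $r$ components meeting a given open set.

Several ingredients come from earlier work. The recursive pattern of the spaces $S_m,P_m$ and of the properties $\J_m$ below is adapted from \cite[Section 5.2]{HKS}. So is the use of increasing approximations to handle both kinds of presentation together. Stars labelled by their number of arms appear in work of Harrison-Trainor, Melnikov and Ng \cite{HTMN} and in \cite{KMN}, and naming finitely many parameters is routine in computable structure theory \cite{AK}. What we add is the layout by height and the resulting decoding. The theorem is proved from the definitions and two textbook facts of general topology, recalled below. The other results of \cite{HKS}, such as cone avoidance, are not considered here.

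Section \ref{sec:prelim} sets up presentations, the gluing operation and the counting predicate. Section \ref{sec:spectra} states the theorem, derives its consequences and proves it.

\section{Preliminaries}\label{sec:prelim}

We use the following classical facts.
\begin{itemize}
\item[(T1)] In a compact metric space, two points in different connected components are separated by a clopen set \cite[Theorem 6.1.23]{Eng}.
\item[(T2)] Every non-empty compact nowhere dense subset of $\R$ without isolated points is homeomorphic to the middle-third Cantor set $C$ (Brouwer, see \cite[Theorem 7.4]{Kec}). As $C$ is homogeneous, any chosen point can be sent to $0$.
\end{itemize}

\subsection{Presentations of Polish spaces}

A \emph{$\dd$-computable Polish presentation} of $X$ consists of a compatible complete metric $\rho$ and a dense sequence $(s_i)_{i\in\N}$ such that the reals $\rho(s_i,s_j)$ are uniformly $\dd$-computable. A \emph{rational ball} is an open ball with center some $s_i$ and positive rational radius. A \emph{rational open set} is a finite, possibly empty, union of rational balls, given by the list of these balls. When $X$ is compact, the presentation is a \emph{$\dd$-computable compact presentation} if the finite lists of rational balls covering $X$ form a $\dd$-c.e.\ set.

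The next two lemmas are standard (see \cite{DM,HKS}). Both follow from the observation that finitely many balls $B(p_a,r_a)$ cover a compact space exactly when the $1$-Lipschitz function
\[
\varphi(x)=\max_a\bigl(r_a-\rho(x,p_a)\bigr)
\]
has a positive minimum.

\begin{lemma}\label{lem:jump}
A $\dd$-computable Polish presentation of a compact space is a $\dd'$-computable compact presentation.
\end{lemma}
\begin{proof}
The balls cover the space iff $\exists t\,\forall j\ \varphi(s_j)\geq 2^{-t}$, which is $\Sigma^0_2(\dd)$.
\end{proof}

Let $K\subseteq\R^2$ be non-empty and compact. We call $K$ \emph{$\dd$-enumerable} if it is the closure of a $\dd$-c.e.\ subset of $\Q^2$. We call $K$ \emph{$\dd$-approximable} if $\dd$ computes a sequence of finite sets $N_t\subseteq K\cap\Q^2$ such that every point of $K$ is within $2^{-t}$ of $N_t$.

\begin{lemma}\label{lem:plane}
If $K$ is $\dd$-enumerable (resp.\ $\dd$-approximable), then it has a $\dd$-computable Polish (resp.\ compact) presentation.
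\end{lemma}
\begin{proof}
Use the Euclidean metric and an enumeration of the given rational points, namely of $\bigcup_tN_t$ in the second case. In that case, the balls cover $K$ iff for some $t$ one has $\varphi>2^{-t}$ on $N_t$, which is $\Sigma^0_1(\dd)$.
\end{proof}

\subsection{Realizations}

All our sets are non-empty compact subsets of the strip $[0,1]\times\R$. The \emph{height} of a point is $h(x,y)=y$. We write $K\approx K'$ if $K$ and $K'$ have the same intersection with the vertical axis, and some homeomorphism $K\to K'$ fixes this intersection pointwise and preserves heights.

Let $g_i(x,y)=(3^{-i-1}(2+x),\,y)$ for $i\in\N$. These maps squeeze the strip into pairwise disjoint strips converging to the axis. For compact sets $K_i\subseteq[0,1]\times[0,m]$, define
\[
\Gamma_m(K_0,K_1,\ldots)=\bigl(\{0\}\times[0,m]\bigr)\cup\bigcup_{i}g_i(K_i).
\]
We call $\{0\}\times[0,m]$ the \emph{spine} of this compact set, and the sets $g_i(K_i)$ its \emph{children}. Each child is clopen, and every neighborhood of the spine contains all but finitely many children.

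\begin{lemma}\label{lem:glue}
\begin{enumerate}
\item If $\pi$ is a permutation of $\N$ and $K_i\approx K'_{\pi(i)}$ for all $i$, then $\Gamma_m(K_0,K_1,\ldots)\approx\Gamma_m(K'_0,K'_1,\ldots)$.
\item If the $K_i$ are uniformly $\dd$-approximable (resp.\ $\dd$-enumerable), then so is $\Gamma_m(K_0,K_1,\ldots)$, uniformly in the sequence.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Send the $i$th child to the $\pi(i)$th child using the given homeomorphism, and fix the spine. This bijection is continuous on each child. It is continuous at the points of the spine because it preserves heights and $\pi(i)\to\infty$. By compactness it is a homeomorphism.

2. For enumerability, list the rational points of the spine and the images under $g_i$ of the points listed for $K_i$. For an approximation within $2^{-t}$, take a $2^{-t-1}$-dense finite set of rational points of the spine, together with the images of the $t$th approximations of $K_0,\ldots,K_t$. This works because the $g_i$ are $1$-Lipschitz and all later children are within $2^{-t-1}$ of the spine.
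\end{proof}

\subsection{Clopen subsets and connected components}\label{sec:clopen}

Fix a $\dd$-computable compact presentation of $X$. For rational open sets, ``$V_1\cup\dots\cup V_r=X$'' is $\Sigma^0_1(\dd)$ by definition. So is ``$V_1\cap\dots\cap V_r\neq\emptyset$'', which holds iff the intersection contains some $s_i$.

Say that rational open sets $V,V'$ are \emph{apart} if $\rho(p,p')>r+r'$ for all balls $B(p,r)$ listed in $V$ and $B(p',r')$ listed in $V'$. This is a $\Sigma^0_1(\dd)$ condition and implies that $V\cap V'=\emptyset$. Finitely many pairwise disjoint compact sets can always be enclosed in pairwise apart rational open sets: cover each of them by sufficiently small balls that meet it.

Consequently $\dd$ enumerates the pairs $(D,D^c)$ of rational open sets that are apart and cover $X$, and the sets $D$ that occur are precisely the clopen subsets of $X$. Quantifiers over clopen sets will range over this enumeration. The inclusion $E\subseteq D$ between clopen sets is $\Sigma^0_1(\dd)$, since it says that $E^c\cup D=X$.

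For a clopen set $D$ and disjoint rational open sets $U,W$, let
\[
\kappa(D;U,W)=\text{the number of components of $D\setminus W$ that meet $U$},
\]
which may be infinite.

\begin{lemma}\label{lem:count}
The predicate $\kappa(D;U,W)\geq r$ is $\Sigma^0_1(\dd)$, uniformly in $D$, $U$, $W$ and $r\geq1$.
\end{lemma}
\begin{proof}
We claim that it holds iff there are pairwise apart rational open sets $V_1,\ldots,V_r$ such that
\[
X=D^c\cup W\cup V_1\cup\dots\cup V_r\quad\text{and}\quad V_i\cap D\cap U\neq\emptyset\text{ for all }i.
\]
Such sets partition $D\setminus W$ into $r$ relatively open pieces. Each piece meets $U$, because $U\cap W=\emptyset$. Hence $\kappa(D;U,W)\geq r$.

Conversely, take $r$ points of $U$ in distinct components of $D\setminus W$. By (T1), $D\setminus W$ can be partitioned into $r$ compact sets, each containing one of these points. Enclose them in pairwise apart rational open sets.
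\end{proof}

In particular, connectedness of $D$ is $\Pi^0_1(\dd)$, since it says that $\kappa(D;X,\emptyset)\leq1$.

\section{Degree spectra of compact Polish spaces}\label{sec:spectra}

\begin{theorem}\label{thm:main}
For every $k\geq2$ and $A\subseteq\N$ there is a perfect compact set $\X_{A,k}\subseteq\R^2$ such that, for every Turing degree $\dd$,
\begin{align*}
A\in\Sigma^0_k(\dd)&\iff\text{$\X_{A,k}$ has a $\dd$-computable compact presentation},\\
A\in\Sigma^0_{k+1}(\dd)&\iff\text{$\X_{A,k}$ has a $\dd$-computable Polish presentation}.
\end{align*}
\end{theorem}

We first record the consequences drawn in \cite{HKS}, which now hold in the plane.

\begin{corollary}\label{cor:jump}
For every degree $\dd$ and every $n\geq1$, some perfect compact subset of the plane has compact degree spectrum $\{\xx:\dd\leq\xx^{(n)}\}$ and Polish degree spectrum $\{\xx:\dd\leq\xx^{(n+1)}\}$.
\end{corollary}
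\begin{proof}
Choose $Z\in\dd$, and take $A=Z\oplus(\N\setminus Z)$ and $k=n+1$. By Post's theorem, $A\in\Sigma^0_{j+1}(\xx)$ iff $\dd\leq\xx^{(j)}$.
\end{proof}

\begin{corollary}
Among the perfect compact subsets of the plane there are:
\begin{enumerate}
\item for each $n\geq2$, a space whose Polish degree spectrum is the set of high$_n$ degrees;
\item a space with a computable Polish presentation and no computable compact presentation;
\item for each non-low$_2$ degree $\mathbf a$, a space with an $\mathbf a$-computable Polish presentation and no computable one.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Corollary \ref{cor:jump} to the pairs $(\zero^{(n+1)},n-1)$, $(\zero'',1)$ and $(\mathbf a'',1)$ respectively.
\end{proof}

In the last item one may take a degree $\mathbf a\leq\zero'$ which is low$_3$ but not low$_2$.

We turn to the proof of Theorem \ref{thm:main}. We will use the following normal form. If $T\subseteq\N$ is $\Sigma^0_{j+1}(\dd)$ with $j\geq1$, then there is a $\Pi^0_j(\dd)$ set $T^*\subseteq\N^2$ such that
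\begin{equation}\label{eq:normal}
\{i:(n,i)\in T^*\}\ \text{ is }\
\begin{cases}
\text{infinite and coinfinite}&\text{if }n\in T,\\
\text{empty}&\text{if }n\notin T.
\end{cases}
\end{equation}
Indeed, write $n\in T\iff\exists a\,\theta(n,a)$ with $\theta\in\Pi^0_j(\dd)$, and let $T^*$ consist of the pairs $(n,2\langle a,b\rangle)$ such that $\theta(n,a)$ holds.

\subsection{Widgets}

For a compact set $E\subseteq[0,1]$ containing $0$, let
\[
L(E)=(\{0\}\times[0,1])\cup(E\times\{0\}).
\]
We call the first set in this union the \emph{spine} and the second the \emph{foot}. For $m\geq1$ define subsets $P_m,S_m$ of $[0,1]\times[0,m]$ by
\begin{align*}
P_1&=L([0,1]),& P_{m+1}&=\Gamma_{m+1}(S_m,S_m,S_m,S_m,\ldots),\\
S_1&=L(C),& S_{m+1}&=\Gamma_{m+1}(S_m,P_m,S_m,P_m,\ldots).
\end{align*}

\begin{lemma}\label{lem:widgets}
Let $m\geq1$ and let $R\subseteq\N$ be $\Pi^0_m(\dd)$ (resp.\ $\Pi^0_{m+1}(\dd)$). There are uniformly $\dd$-approximable (resp.\ $\dd$-enumerable) sets $K_n$ such that $K_n\approx P_m$ if $n\in R$, and $K_n\approx S_m$ if $n\notin R$.
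\end{lemma}
\begin{proof}
Let $m=1$. Write $n\in R\iff\forall j\,(n,j)\in Q$, where $Q$ is $\dd$-computable (resp.\ $\dd$-c.e.). The sets
\[
C_j=\bigcup_{0\leq a<3^j}3^{-j}(a+C)
\]
increase with $j$, and $C_j$ is $3^{-j}$-dense in $[0,1]$. The sets $L(C_j)$ are uniformly $\zero$-approximable, and $L(C_j)\approx S_1$ by (T2). Let $K_n$ be the closure of
\[
\bigcup\{L(C_j):(n,i)\in Q\text{ for all }i<j\}.
\]
If $n\in R$ then $K_n=P_1$. Otherwise $K_n=L(C_j)$ for the least $j$ with $(n,j)\notin Q$.

If $Q$ is $\dd$-c.e., the displayed formula shows that the $K_n$ are uniformly $\dd$-enumerable. If $Q$ is $\dd$-computable then, given $t$, we can compute the largest $j\leq t$ that occurs in the union. The set $L(C_j)$ is then a $3^{-t}$-dense subset of $K_n$, so the $K_n$ are uniformly $\dd$-approximable.

Now assume the lemma for $m$, and let $R$ be as in the statement for $m+1$. Put $T=\N\setminus R$. The induction hypothesis applies to the set $T^*$ from \eqref{eq:normal}, with pairs coded as numbers, and gives sets $K_{n,i}$. Let $K_n=\Gamma_{m+1}(K_{n,0},K_{n,1},\ldots)$. If $n\in R$, then $K_{n,i}\approx S_m$ for all $i$. If $n\notin R$, then each of $K_{n,i}\approx S_m$ and $K_{n,i}\approx P_m$ holds for infinitely many $i$. Lemma \ref{lem:glue} concludes the proof.
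\end{proof}

\subsection{Encoding a set in a space}

Fix $k\geq2$ and $A\subseteq\N$. The \emph{fan} $F_n$ is the union of the $n+1$ segments joining $(0,k-1)$ to the points $(\frac{j}{n+1},k)$ for $0\leq j\leq n$. It meets $P_{k-1}$ and $S_{k-1}$ only at the top of their spine (Figure \ref{fig}). We define
\[
\X_{A,k}=\Gamma_k(Y_0,Y_1,\ldots),\qquad
Y_{\langle n,i\rangle}=
\begin{cases}
P_{k-1}\cup F_n&\text{if $n\in A$ and $i$ is odd},\\
S_{k-1}\cup F_n&\text{otherwise.}
\end{cases}
\]
This space is perfect, being a union of segments and Cantor sets.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2.6cm,y=1cm]
\foreach \s in {0,1.7}{
  \draw[thick] (\s,0)--(\s,2);
  \draw[thick] (\s,1)--({\s+1/3},2);
  \draw[thick] (\s,1)--({\s+2/3},2);
}
\foreach \a in {0,2,6,8,18,20,24,26}{
  \draw[thick] ({\a/27},0)--({(\a+1)/27},0);
}
\draw[thick] (1.7,0)--(2.7,0);
\draw[dashed] (-0.2,1.5)--(2.9,1.5);
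\node at (0.5,-0.45) {$S_1\cup F_2$};
\node at (2.2,-0.45) {$P_1\cup F_2$};
\end{tikzpicture}
\caption{Two pieces for $k=2$. One cut separates the teeth of all the fans. Here $n\in A$ iff some connected clopen set has exactly $n+1$ points of height $2$.}\label{fig}
\end{figure}

\begin{proposition}\label{prop:encode}
If $A$ is $\Sigma^0_k(\dd)$ (resp.\ $\Sigma^0_{k+1}(\dd)$), then $\X_{A,k}$ has a $\dd$-computable compact (resp.\ Polish) presentation.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:widgets} with $m=k-1$ to the set $A^*$ from \eqref{eq:normal}, obtaining sets $K_{n,i}$. Let $Y'_{\langle n,i\rangle}=K_{n,i}\cup F_n$. A homeomorphism witnessing $K_{n,i}\approx P_{k-1}$ or $K_{n,i}\approx S_{k-1}$ fixes $(0,k-1)$, so it extends by the identity on $F_n$. Hence, for each $n$, the sequences $(Y'_{\langle n,i\rangle})_i$ and $(Y_{\langle n,i\rangle})_i$ agree up to $\approx$ after a permutation. By Lemma \ref{lem:glue}, the set $\Gamma_k(Y'_0,Y'_1,\ldots)$ is homeomorphic to $\X_{A,k}$ and is $\dd$-approximable (resp.\ $\dd$-enumerable). Now apply Lemma \ref{lem:plane}.
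\end{proof}

\subsection{Recovering the set from a presentation}

Write $X=\X_{A,k}$.

\paragraph{Blocks.}
We call $X$ the \emph{block of level $k$}. Unwinding the definitions, every block of level $m\geq2$ has a sequence of children, which we call blocks of level $m-1$. A block of level $m<k$ is a horizontally squeezed and translated copy of $P_m$ or $S_m$, with a fan attached if $m=k-1$. We say accordingly that it has \emph{type $P$} or \emph{type $S$}, and we use the words spine, foot and fan for the corresponding subsets of the copy.

Blocks are clopen in $X$, distinct blocks of the same level are disjoint, and $X$ is the union of the spines, fans and feet. A clopen set $D\subseteq X$ has the following two properties.
\begin{itemize}
\item[(B1)] If $D$ meets the spine of a block, then it contains that spine, and hence all but finitely many children of the block (if it has any).
\item[(B2)] If $1\leq m<k$ and $D$ has a point of height $>m-1$, then $D$ contains the spine of a block of level exactly $m$.
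\end{itemize}
Property (B1) holds because spines are connected and $D$ is open. For (B2), the point lies on the spine or the fan of a block of level at least $m$. Fans are connected and attached to spines, so $D$ contains the spine of this block. Then (B1) lets us descend one level at a time.

\paragraph{Parameters.}
Fix a $\dd$-computable compact presentation of $X$. We do not assume that the height function is computable in this presentation. It is continuous, however, so by compactness there are rational open sets $U_1,\ldots,U_k$ and $W$ with
\begin{align*}
\{h\geq m\}&\subseteq U_m\subseteq\{h>m-\tfrac12\}\qquad(1\leq m\leq k),\\
\{h\leq k-1\}&\subseteq W\subseteq\{h<k-\tfrac12\}.
\end{align*}
We fix these $k+1$ sets once and for all. They amount to a finite piece of information, so using them does not affect arithmetical complexity. Note that $U_k\cap W=\emptyset$.

We first show how to detect blocks of type $P$.

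\begin{definition}
For $1\leq m<k$, define a family $\J_m$ of clopen subsets of $X$ as follows.
\begin{enumerate}
\item $D\in\J_1$ iff $D$ meets $U_1$ and is connected.
\item For $m\geq2$, $D\in\J_m$ iff $D$ meets $U_m$ and no clopen $E\subseteq D$ belongs to $\J_{m-1}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:J}
Let $1\leq m<k$.
\begin{enumerate}
\item[(a)] The predicate $D\in\J_m$ is $\Sigma^0_{m+1}(\dd)$.
\item[(b)] Every block of level $m$ and type $P$ belongs to $\J_m$.
\item[(c)] Every $D\in\J_m$ contains the spine of a block of level $m$ and type $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $m$. Every block of level $m$ meets $U_m$. By (B2), every $D\in\J_m$ contains the spine of some block $B$ of level $m$, so for (c) it is enough to show that $B$ is not of type $S$.

Let $m=1$. Item (a) follows from Lemma \ref{lem:count}, and (b) holds because blocks of level $1$ and type $P$ are connected. Suppose that $B$ has type $S$. Since $0$ is not isolated in $C$, the open set $D$ contains a point of the foot of $B$ that is not on the spine. Such a point is a component of $X$, so $D$ is disconnected, a contradiction.

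Let $m\geq2$. By (a) for $m-1$, the predicate $D\in\J_m$ is $\Pi^0_m(\dd)$, hence $\Sigma^0_{m+1}(\dd)$. The blocks of level $m-1$ that meet a block of level $m$ and type $P$ are its children, and they all have type $S$. So (c) for $m-1$ gives (b). Finally, if $B$ had type $S$, then by (B1) the set $D$ would contain a child of $B$ of type $P$. This child belongs to $\J_{m-1}$ by (b) for $m-1$, contradicting $D\in\J_m$.
\end{proof}

Next we show how to read the size of a fan.

\begin{lemma}\label{lem:teeth}
For every clopen set $D$, the number of points of $D$ of height $k$ is $\kappa(D;U_k,W)$.
\end{lemma}
\begin{proof}
The set $\{h>k-1\}$ is a disjoint union of half-open segments, which we call \emph{teeth}: the top part of the spine of $X$, and the segments of the fans without their base points. Each tooth of a fan is clopen in $\{h>k-1\}$, so the teeth are the components of this set. Each tooth has exactly one point of height $k$, and is either contained in $D$ or disjoint from $D$.

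Since $X\setminus W\subseteq\{h>k-1\}$, every component of $D\setminus W$ lies in a tooth contained in $D$. In such a tooth $T$, the points of height at least $k-\frac12$ form a segment which avoids $W$ and contains the non-empty set $T\cap U_k$. So exactly one component of $D\setminus W$ in $T$ meets $U_k$.
\end{proof}

\begin{proposition}\label{prop:decode}
If $X$ has a $\dd$-computable compact presentation, then $A$ is $\Sigma^0_k(\dd)$.
\end{proposition}
\begin{proof}
We claim that $n\in A$ iff there is a clopen set $D$ such that
\begin{equation}\label{eq:decode}
D\in\J_{k-1},\qquad\kappa(D;U_k,\emptyset)\leq1,\qquad\kappa(D;U_k,W)=n+1.
\end{equation}
The first condition is $\Sigma^0_k(\dd)$ by Lemma \ref{lem:J}(a). The other two are Boolean combinations of $\Sigma^0_1(\dd)$ conditions by Lemma \ref{lem:count}. As $k\geq2$, the claim implies the proposition.

If $n\in A$, let $D$ be a block of level $k-1$ that is a copy of $P_{k-1}\cup F_n$. Then $D\in\J_{k-1}$ by Lemma \ref{lem:J}(b). The second condition holds because $D\cap U_k$ lies in the fan, which is connected. The third holds by Lemma \ref{lem:teeth}.

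Conversely, suppose that $D$ satisfies \eqref{eq:decode}. By Lemma \ref{lem:J}(c), $D$ contains the spine of a block $B$ of level $k-1$ and type $P$, and therefore also its fan. This fan is a copy of $F_p$ for some $p\in A$. By the second condition, all points of $D$ of height $k$ lie in the component of $D$ containing the fan. This component lies in $B$, because $B$ is clopen. So $D$ has exactly $p+1$ points of height $k$, and Lemma \ref{lem:teeth} gives $n=p\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both forward implications are Proposition \ref{prop:encode}, and the first converse is Proposition \ref{prop:decode}. If $\X_{A,k}$ has a $\dd$-computable Polish presentation, then it has a $\dd'$-computable compact presentation by Lemma \ref{lem:jump}. So $A$ is $\Sigma^0_k(\dd')$, that is, $\Sigma^0_{k+1}(\dd)$.
\end{proof}

\begin{remark}
The $\Sigma^0_k(\dd)$ definition of $A$ given by \eqref{eq:decode} depends on the presentation through $U_1,\ldots,U_k$ and $W$, whereas the decoding in \cite{HKS} needs no parameters. This makes no difference to the degree spectra. In exchange, the pieces of the space can be very simple: every component of $\X_{A,k}$ is a point, an arc, or a star with finitely many arms.
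\end{remark}

\begin{thebibliography}{99}

\bibitem{AK}
C.~J. Ash and J.~Knight.
\newblock \emph{Computable Structures and the Hyperarithmetical Hierarchy}.
\newblock North-Holland, 2000.

\bibitem{BBGKM}
S.~Badaev, N.~Bazhenov, S.~Goncharov, B.~Kalmurzayev and A.~Melnikov.
\newblock A non-computable c.e.\ closed subset of $[0,1]$.
\newblock arXiv:2508.06187, 2025.

\bibitem{Bos}
V.~Bosserhoff.
\newblock A counterexample regarding c.e.\ closed subsets of $[0,1]$ under homeomorphisms.
\newblock arXiv:2508.00166, 2025.

\bibitem{DM}
R.~G. Downey and A.~G. Melnikov.
\newblock Computably compact metric spaces.
\newblock \emph{Bulletin of Symbolic Logic} 29(2), 2023.

\bibitem{Eng}
R.~Engelking.
\newblock \emph{General Topology}.
\newblock Heldermann, 1989.

\bibitem{HTMN}
M.~Harrison-Trainor, A.~Melnikov and K.~M. Ng.
\newblock Computability of Polish spaces up to homeomorphism.
\newblock \emph{Journal of Symbolic Logic} 85(4), 2020.

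\bibitem{HKS}
M.~Hoyrup, T.~Kihara and V.~Selivanov.
\newblock Degree spectra of homeomorphism type of compact Polish spaces.
\newblock arXiv:2004.06872, 2020; final version, January 2024.

\bibitem{Kec}
A.~S. Kechris.
\newblock \emph{Classical Descriptive Set Theory}.
\newblock Springer, 1995.

\bibitem{KMN}
H.~T. Koh, A.~G. Melnikov and K.~M. Ng.
\newblock Counterexamples in effective topology.
\newblock \emph{Journal of Symbolic Logic}.

\bibitem{LMN}
M.~Lupini, A.~Melnikov and A.~Nies.
\newblock Computable topological abelian groups.
\newblock \emph{Journal of Algebra} 615:278--327, 2023.

\bibitem{Mel}
A.~G. Melnikov.
\newblock New degree spectra of Polish spaces.
\newblock \emph{Siberian Mathematical Journal} 62, 2021.

\end{thebibliography}

\end{document}
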